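# The local factors of the Bump–Ginzburg symmetric square integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the local Bump–Ginzburg integrals for $\mathrm{GL}_n$ satisfy a functional equation with the Artin gamma factor of the twisted symmetric square. This holds for every $n\ge2$, every irreducible generic representation, and every local field of characteristic zero. Over $p$-adic fields we also prove that the greatest common divisor of these integrals is the Artin $L$-factor.

## 1. Introduction

Bump and Ginzburg [BG] represented the symmetric square $L$-function of $\mathrm{GL}_n$ by an integral on the metaplectic double cover. Takeda [Ta] added a character twist. We use the form of the integral given by Yamana and Kaplan–Yamana [Ya, KY]. The basic local problem is to identify its $L$- and $\gamma$-factors with the Artin factors.

**Previous results.** Over $p$-adic fields, Yamana [Ya] proved a functional equation with an unidentified factor. He also proved the equality of $L$-factors for square-integrable representations; see [MOY] for a recent summary. For $n=2$ and odd $p$, Jo [Jo] proved the equality of untwisted $L$-factors for all representations, and stability of the gamma factor. Jo notes that the equality of gamma factors is not recorded anywhere, and raises the case of general $n$. I know of no archimedean functional equation with an identified factor for general $n$. The functional equations of the Asai, Jacquet–Shalika and Bump–Friedberg integrals are treated in [BP], [JLST, Ra] and [LBF], respectively.

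**New results.** Theorems A and B in §2 identify the gamma factor at all places, and the $L$- and $\varepsilon$-factors at all finite places, including the dyadic ones. They cover all $n$, all unitary twists and all irreducible generic representations.

**Method.** The key idea comes from Liu–Su–Sun [LSS]; see also [LLSS]. For a principal series, one unfolds the Jacquet integral to get an integral over a solvable group. One then finds a coordinate in which the two integrals being compared are Tate integrals of a function and of its Fourier transform.

The Bump–Ginzburg integral contains no Schwartz function. We let the exceptional representation of $\mathrm{GL}_{n+1}$ play that role. We carry out the computation only over $\mathbb C$, where the cover splits (§4). A Zariski density argument transfers the result to $p$-adic fields (§5). The remaining archimedean cases follow by globalization, as in [BP] (§6). The $L$-factors are treated in §7, using an argument with extreme exponents from [JPSS, §9] and [CPS].

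## 2. Statements and known inputs

### 2.1. The integrals

Let $F$ be a local field of characteristic zero, with normalized absolute value $|\cdot|$. Fix a nontrivial additive character $\psi$ and a unitary character $\chi$ of $F^\times$. For a character $\omega$, write $|\omega|=|\cdot|^{\operatorname{Re}\omega}$.

Let $G_m=\mathrm{GL}_m(F)$, placed in the upper left corner of $G_{m+1}$. Let $T_mN_m$ be its upper Borel subgroup, with modulus $\delta_m$, and let $K_m$ be the standard maximal compact subgroup. Let $\widetilde G_m$ be the double cover of [KP], with unipotent subgroups lifted canonically. Archimedean representations are Casselman–Wallach representations.

For odd $m$, let $\Theta_m$ be an exceptional representation of [KP]. It is the irreducible subrepresentation of a genuine principal series whose inducing datum is $\delta_m^{-1/4}$ on squares, and it is unique up to a quadratic twist. For even $m$, let $\Theta_m$ be the $\chi$-twisted exceptional representation of [Ta]. It is that of [KP] when $\chi=1$, and replacing $\chi$ by $\chi\mu^2$ twists it by $\mu\circ\det$.

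Let $Q$ be the standard parabolic of type $(2,\dots,2)$ or $(1,2,\dots,2)$. Then $\Theta_m$ embeds in the representation induced from $\delta_Q^{-1/4}$ times a metaplectic tensor product of Weil representations. Evaluating at $1$ and applying the unique $\psi^{-1}$-Whittaker functional of the inducing datum gives the *semi-Whittaker functional* $\lambda_m^+$. The type $(2,\dots,2)$ or $(2,\dots,2,1)$ gives $\lambda_m^-$ in the same way.

Fix $n\ge2$, and drop the index $n$ from $G,T,N,K,\delta$. The centre of $\widetilde G$ is the preimage of $\mathcal Z$, the group of all scalars ($n$ odd) or of square scalars ($n$ even). It acts on $\Theta_n$ by a character $\omega_\Theta$. Let $U^+$ and $U^-$ be the upper and lower unipotent radicals of type $(n-1,1)$. Let $I^\pm(\omega)$ be the space of smooth $f:\widetilde G\to\Theta_{n-1}$ such that
$$f(zhug)=(\omega\omega_\Theta)^{-1}(z)\,|\det h|^{\pm1/2}\,h f(g)\qquad(z\in\widetilde{\mathcal Z},\ h\in\widetilde G_{n-1},\ u\in U^\pm).$$
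Define $M,M^*:I^+(\omega)\to I^-(\omega)$ by meromorphic continuation of
$$Mf(g)=\int_{U^-}f(ug)\,du,\qquad M^*=\gamma(1-\tfrac n2,\omega^2\chi^n,\psi)\,M.$$

Let $\pi$ be an irreducible generic representation of $G$ with central character $\omega$. Fix a lift $w$ of $\left(\begin{smallmatrix}0&1_{n-1}\\1&0\end{smallmatrix}\right)$. For $W\in\mathcal W(\pi,\psi)$, $\xi\in\Theta_n$ and $f\in I^\pm(\omega)$, put
$$Z^+(W,\xi,f)=\int_{\mathcal ZN\backslash G}W(g)\,\lambda_n^+(g\xi)\,\lambda_{n-1}^+(f(g))\,dg,$$
$$Z^-(W,\xi,f)=\int_{\mathcal ZN\backslash G}W(g)\,\lambda_n^-(g\xi)\,\lambda_{n-1}^-(f(wg))\,dg.$$

We introduce the variable $s$ by twisting. Put $W_s=W|\det|^{(2s-1)/4}$, with central character $\omega_s$. A section $f_s\in I^\pm(\omega_s)$ is *flat* if its restriction to $\widetilde K$ is independent of $s$. Then $Z^+$ converges for $\operatorname{Re}s\gg0$, and $Z^-$ for $\operatorname{Re}s\ll0$. The integral $Z^-$ is the dual integral of [Ya, Jo], written before applying the outer involution of $G$.

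Let $\phi$ be the Langlands parameter of $\pi$. Write $\gamma(s,\pi)$, $\varepsilon(s,\pi)$ and $L^+(s,\pi)$ for the Artin factors of $\mathrm{Sym}^2\phi\otimes\chi$ with respect to $\psi$. Put $L^-(s,\pi)=L(1-s,\mathrm{Sym}^2\phi^\vee\otimes\chi^{-1})$, so that $\gamma=\varepsilon L^-/L^+$.

**Theorem A.** *There is a constant $c\in\mathbb C^\times$, independent of $\pi$ and $s$, with the following property. For every irreducible generic $\pi$, all $W,\xi$, and all flat $f_s\in I^+(\omega_s)$, both integrals below continue meromorphically to $\mathbb C$, and*
$$Z^-(W_s,\xi,M^*f_s)=c\,\gamma(s,\pi)\,Z^+(W_s,\xi,f_s).$$

The functional $\lambda_n^-$ is only defined up to a scalar, and rescaling it makes $c=1$. Thus the Bump–Ginzburg gamma factor is the Artin factor. In particular it is multiplicative.

Suppose $F$ is $p$-adic with residue cardinality $q$, and put $R=\mathbb C[q^{\pm s/2}]$. A *holomorphic* section is an $R$-linear combination of flat sections. A *good* section is a sum $f_s+(M^*)^{-1}f_s'$ with $f_s$ and $f_s'$ holomorphic (see [Ya, §3], [Jo, §2]).

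**Theorem B.** *For $p$-adic $F$ and every irreducible generic $\pi$, the integrals $Z^+(W_s,\xi,f_s)$ with $f_s$ good span the fractional ideal $L^+(s,\pi)R$.*

So the Bump–Ginzburg $L$-factor is the Artin $L$-factor. With $c=1$, the same holds for the $\varepsilon$-factor.

### 2.2. Known inputs

**(K1) Estimates.** The Kirillov functions of a Weil representation are $O(|a|^{1/4})$ and decrease rapidly at infinity. Hence, for every $A$,
$$|\lambda_m^\pm(tk\xi)|\le \|\xi\|_A\,\delta_m^{1/4}(t)\prod_i(1+|t_i/t_{i+1}|)^{-A}.\tag{1}$$
Here $\|\cdot\|_A$ is a continuous seminorm. The product is over $i=m-1,m-3,\dots$ for $\lambda^+$, and over $i=1,3,\dots$ for $\lambda^-$.

For unitary square-integrable $\sigma_i$ and $x\in\mathbb C^r$, put
$$\pi_x=\sigma_1|\det|^{x_1}\times\dots\times\sigma_r|\det|^{x_r}.$$
Every irreducible generic representation has this form. The Jacquet integral $W_x$ of a flat section is entire in $x$. For $t_n=1$ and $\epsilon>0$ it satisfies, locally uniformly in $x$ [BP, §2],
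$$|W_x(tk)|\ll\delta^{1/2}(t)\,|\det t|^{\min\operatorname{Re}x_i-\epsilon}\prod_{i<n}(1+|t_i/t_{i+1}|)^{-A}.\tag{2}$$
For $t_1=1$, the same bound holds with exponent $\max\operatorname{Re}x_i+\epsilon$.

**(K2) Local facts** [BG, Ta, Ya, KY]. For each $\pi$, the integral $Z^+$ is not identically zero. The operator $M^*$ has a meromorphic inverse. The outer involution lifts to $\widetilde G$, and turns $Z^-$ into the integral $Z^+$ for $(\pi^\vee,\chi^{-1},\psi^{-1},1-s)$.

For $p$-adic $F$, the operator $M$ is rational in $\omega$, and $M/L(1-\frac n2,\omega^2\chi^n)$ is entire. Hence $M^*$ is holomorphic for $\operatorname{Re}\omega<n/4$.

**(K3) Derivatives** [Ka], [Ya, §2]. Let $F$ be $p$-adic. The coinvariants of $\Theta_m$ for the last column of $N_m$ and the character $\psi^{-1}(u_{m-1,m})$ are $|\det|^{1/2}\Theta_{m-2}$, for a suitable choice of $\Theta_{m-2}$. The preceding column acts trivially on them.

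**(K4) The global integral** [BG, Ta, Ya, KY]. Let $k$ be a number field, and fix global $\psi,\chi,\Theta_n,\Theta_{n-1}$. Let $S$ be a finite set containing the archimedean places, the dyadic places, and those where these data ramify. Let $\Pi$ be a unitary cuspidal representation, unramified outside $S$, with central character $\omega$. Put $\varrho=\omega^2\chi^n$.

The global integral pairs a twisted cusp form in $\Pi$, a form in $\Theta_n$, and the Eisenstein series $E(f_s)=E(Mf_s)$. For factorizable data that are spherical outside $S$, its two unfoldings give
$$C_+\frac{L^S(s,\Pi,\mathrm{Sym}^2\otimes\chi)}{L^S(ns,\varrho)}\prod_{v\in S}Z_v^+(f_s)
=C_-\frac{L^S(ns-n+1,\varrho)}{L^S(ns,\varrho)}\,\frac{L^S(1-s,\Pi^\vee,\mathrm{Sym}^2\otimes\chi^{-1})}{L^S(n-ns,\varrho^{-1})}\prod_{v\in S}Z_v^-(Mf_s).$$

The nonzero constants $C_\pm$ come from factoring the measures and the global semi-Whittaker coefficients, so they do not depend on $\Pi$ or $s$. Each such coefficient is the constant term along $Q$ followed by a Whittaker coefficient on the Levi subgroup. Its local factors are therefore our $\lambda^\pm$, including at real places.

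The twisted symmetric square $L$-function satisfies Shahidi's functional equation, and his local gamma factors are the Artin factors [Sh, CST, She]. Combining this with Tate's functional equation for $\varrho$ gives
$$\prod_{v\in S}Z_v^-(W_{v,s},\xi_v,M^*f_{v,s})=C\prod_{v\in S}\gamma(s,\Pi_v)\,Z_v^+(W_{v,s},\xi_v,f_{v,s}),\tag{3}$$
where $C\neq0$ is independent of $\Pi$ and $s$.

## 3. A continuation lemma

Take $\pi_x$ and $W_x$ as in (K1), with central character $\omega_x$, and a flat section $f_x\in I^+(\omega_x)$. Choose a nonzero entire function $e$ of $\omega_x$ such that $eM^*$ is holomorphic for $\operatorname{Re}\omega_x<n/4$. For $p$-adic $F$ we take $e=1$.

**Lemma 1.** *Suppose that*
$$Z^-(W_x,\xi,M^*f_x)=c\,\gamma(\tfrac12,\pi_x)\,Z^+(W_x,\xi,f_x)\tag{4}$$
*for $x$ in a dense subset of $i\mathbb R^r$. Then $eZ^+(W_x,\xi,f_x)/L^+(\frac12,\pi_x)$ extends to an entire function of $x$, and (4) holds meromorphically on $\mathbb C^r$. The conclusion of Theorem A holds for these data at every $x$.*

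*Proof.* By (1) and (2), $Z^+$ converges and is holomorphic on the tube $\mathcal T^+=\{\operatorname{Re}x_i>-\frac14\text{ for all }i\}$. The same holds for $eZ^-$ on $\mathcal T^-=\{\operatorname{Re}x_i<\frac14\text{ for all }i\}$.

The holomorphic functions $c\,\varepsilon\,eZ^+/L^+$ and $eZ^-/L^-$ agree on $i\mathbb R^r$, hence on $\mathcal T^+\cap\mathcal T^-$. They glue to a function on $\mathcal T^+\cup\mathcal T^-$. This is a connected tube with convex hull $\mathbb C^r$, so the function is entire by Bochner's tube theorem.

Finally, restrict to the line $x+\frac{2s-1}4(1,\dots,1)$, on which $e$ is not identically zero. ∎

## 4. Theorem A for $F=\mathbb C$ and $\chi=1$

In this section, $\doteq$ means equality up to a nonzero constant independent of all characters and vectors.

### 4.1. Two maps related by Fourier transform

The cover splits, and $\Theta_m$ is the irreducible spherical representation
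$$\theta_{2k}=|\det\nolimits_k|^{1/4}\times|\det\nolimits_k|^{-1/4},\qquad \theta_{2k+1}=1_{k+1}\times1_k.$$
Indeed, these are irreducible and unitary [Vo], and have the required spherical parameter. Their central characters are trivial.

For a finite index set $I$, write $\theta_I$ for this representation of $\mathrm{GL}(\mathbb C^I)$. Put $e_{ij}(x)=1+xE_{ij}$. Let $d_i(t)$ be the diagonal matrix with $t$ in position $i$ and $1$ elsewhere. For $x\in\mathbb C^J$, put $e_{aJ}(x)=\prod_je_{aj}(x_j)$ and $e_{Jb}(x)=\prod_je_{jb}(x_j)$.

Let $I=J\sqcup\{a,b\}$. Induction in stages gives maps
$$p^\pm:\theta_I\to\theta_J\,\widehat\otimes\,\theta_{\{a,b\}}$$
with dense image. They are equivariant for the Levi subgroup, with the twist $|\det_J|^{\pm1/2}|\det_{\{a,b\}}|^{\mp|J|/4}$. For $j\in J$, the map $p^+$ is invariant under $e_{ja},e_{jb}$, and $p^-$ is invariant under $e_{aj},e_{bj}$.

Apply the Whittaker functional for $e_{ab}(x)\mapsto\psi(-x)$ to the second factor. This gives nonzero maps $D_{ab}^\pm:\theta_I\to\theta_J$, and
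$$D^+_{ab}\,d_a(u)d_b(u)=|u|^{-|J|/2}D^+_{ab}.\tag{5}$$
For ordered sets, induction in stages gives $\lambda^+_{(J,a,b)}\doteq\lambda^+_JD^+_{ab}$ and $\lambda^-_{(a,b,J)}\doteq\lambda^-_JD^-_{ab}$.

By [AGS, Theorem A (3), (5)], the twisted coinvariants of a product of two characters, for the mirabolic unipotent radical, are a twist of the product of their restrictions to the next smaller groups. For $\theta_I$ this is a twist of the irreducible representation $\theta_J$. So $D^+_{ab}$ is determined up to a scalar by its equivariance under $\mathrm{GL}(\mathbb C^J)$ and column $b$. By the outer involution, the same holds for $D^-_{ab}$ and row $a$. In particular, permutations of the indices carry these maps to one another up to constants.

**Lemma 2.** *The function $x\mapsto D^+_{ab}e_{aJ}(x)\xi$ is a $\theta_J$-valued Schwartz function depending continuously on $\xi$, and*
$$D^-_{ab}\,e_{Jb}(y)\xi\doteq\int_{\mathbb C^J}D^+_{ab}\,e_{aJ}(x)\xi\;\psi(-x\cdot y)\,dx.$$

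*Proof.* We have $e_{aJ}(x)e_{Jb}(y)=e_{Jb}(y)e_{aJ}(x)e_{ab}(x\cdot y)$. So replacing $\xi$ by $e_{Jb}(y)\xi$ multiplies the function by $\psi(-x\cdot y)$. Differentiating in $y$ and using moderate growth proves the Schwartz property.

The same relation shows that the integral at $y=0$ is a nonzero map. It has the equivariance that characterizes $D^-_{ab}$. ∎

### 4.2. Integrals over the lower Borel subgroup

Let $\xi\in\theta_{\{1,\dots,n\}}$ and $\eta\in\theta_{\{0,1,\dots,n\}}$. We call $0$ the *extra index*. For $g\in G$, put
$$H^+(g)=\lambda^+_{(1,\dots,n)}(g\xi)\,\lambda^+_{(1,\dots,n,0)}(g\eta),\qquad
H^-(g)=\lambda^-_{(1,\dots,n)}(g\xi)\,\lambda^-_{(0,1,\dots,n)}(g\eta).$$
Both transform under $N$ by the generic character attached to $\psi^{-1}$.

Let $\mu=(\mu_1,\dots,\mu_n)$ be a character of $T$. Put $\nu_i=\operatorname{Re}\mu_i$ and $\omega=\prod\mu_i$. Define
$$\Lambda_n^\pm(\xi,\eta)=\int_T\int_{\bar N}\mu\delta^{-1/2}(t)\,H^\pm(t\bar u)\,d\bar u\,dt.$$

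These integrals converge absolutely, with bounds by continuous seminorms, on the domain
$$\Omega:\quad-\tfrac14<\nu_1<\dots<\nu_n<\tfrac14.$$
To see this, use (1) to bound $|H^\pm(utk)|$ by
$$\delta^{1/2}(t)\,|\det t|^{\pm1/4}\prod(1+|t_i/t_j|)^{-A}.$$
Here $t_0=1$, and $(i,j)$ runs over consecutive pairs of $(1,\dots,n,0)$ or $(0,1,\dots,n)$. The integral of this majorant is its integral over $G$ against the spherical vector of $\mathrm{Ind}_{T\bar N}^G|\mu|$. Integrate first over $N$, which converges by the Gindikin–Karpelevich formula. What remains is
$$\int_T|\mu(t)|\,|\det t|^{\pm1/4}\prod(1+|t_i/t_j|)^{-A}\,dt<\infty.$$

**Proposition 3.** *On $\Omega$ we have $\Lambda_n^-=g(\mu)\Lambda_n^+$, where*
$$g(\mu)\doteq\omega(-4)\prod_{i\le j}\gamma(\tfrac12,\mu_i\mu_j,\psi).$$

*Proof.* The case $n=0$ is trivial. For $n=1$, the functional equation for $\mathrm{GL}_2\times\mathrm{GL}_1$ [JL] and the duplication formula give
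$$g(\mu)\doteq\mu(-1)\gamma(\tfrac14,\mu,\psi)\gamma(\tfrac34,\mu,\psi)\doteq\mu(-4)\gamma(\tfrac12,\mu^2,\psi).$$

Let $n\ge2$ and $J=\{2,\dots,n-1\}$. Write $g_J,g_{1J},g_{Jn}$ for the factors attached by induction to the corresponding subsequences of $\mu$. They have no zeros or poles on $\Omega$. Let $\ell$ be the form $\Lambda^+_{n-2}$ for $(\mu_j)_{j\in J}$. We identify $\theta_{J\cup\{i\}}$ for $i=0,1,n$ by renaming the extra index.

*Step 1: removing the last row and the first column.* Put
$$\rho=d_n(t)\,e_{n,\{1,\dots,n-1\}}(X),\qquad \kappa=d_1(t)\,e_{\{2,\dots,n\},1}(Y).$$
Fubini's theorem gives
$$\Lambda_n^+(\xi,\eta)\doteq\iint\mu_n(t)|t|^{\frac{n-1}2}\Lambda^+_{n-1}(D^+_{n0}\rho\eta,\rho\xi)\,dX\,d^\times t,\tag{6}$$
$$\Lambda_n^-(\xi,\eta)\doteq\iint\mu_1(t)|t|^{-\frac{n-1}2}\Lambda^-_{n-1}(D^-_{01}\kappa\eta,\kappa\xi)\,dY\,d^\times t.\tag{7}$$
The extra index on the right is $n$ in (6), and $1$ in (7).

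Let $\mathsf H$ be the Heisenberg group generated by $e_{J1},e_{nJ},e_{n1}$. Put
$$a^+(\xi,\eta)=\int_{\mathsf H}\ell(D^-_{n1}h\xi,\,D^+_{n0}h\eta)\,dh,\qquad
a^-(\xi,\eta)=\int_{\mathsf H}\ell(D^+_{n1}h\xi,\,D^-_{01}h\eta)\,dh.$$
Step 3 shows that these converge absolutely. For $\tau=d_1(t_1)d_n(t_n)$, put
$$\alpha^\pm(t_1,t_n)=|t_1/t_n|^{(n-1)/2}\,a^\pm(\tau\xi,\tau\eta).$$

In (6), replace $\Lambda_{n-1}^+$ by $g_{1J}^{-1}\Lambda_{n-1}^-$. Expand this by (7), and replace $\Lambda^-_{n-2}$ by $g_J\ell$. In (7), replace $\Lambda_{n-1}^-$ by $g_{Jn}\Lambda^+_{n-1}$ and expand by (6).

In both cases the vectors are translated by $\tau h$ with $h\in\mathsf H$, and the weight is $|t_n/t_1|^{(n-1)/2}$. Changing $\tau h$ to $h\tau$ contributes $|t_1/t_n|^{n-1}$. Thus
$$\Lambda_n^+\doteq\frac{g_J}{g_{1J}}\iint\mu_1(t_1)\mu_n(t_n)\,\alpha^+\,d^\times t_1\,d^\times t_n,\qquad
\Lambda_n^-\doteq g_{Jn}\iint\mu_1(t_1)\mu_n(t_n)\,\alpha^-\,d^\times t_n\,d^\times t_1,\tag{8}$$
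as iterated integrals.

For a fixed value of the outer variable, the rearrangement is justified as follows. The absolute integral for $\Lambda^\pm_{n-1}$ is bounded by seminorms of its two arguments. By Lemma 2, the first argument is Schwartz in $X$ or $Y$, while the second grows polynomially.

*Step 2: the double integrals in (8) converge absolutely.* Let $P(\mu_1,t_n)$ be the integral defining $\Lambda_n^+$, with $t_n$ held fixed. By Step 1,
$$\int\mu_1(t_1)\,\alpha^+(t_1,t_n)\,d^\times t_1\doteq g_{1J}\,g_J^{-1}\,P(\mu_1,t_n).$$
Fix $\nu_1$ and let the unitary part of $\mu_1$ vary in $\mathbb Z\times\mathbb R$. By Stirling's formula, $g_{1J}$ grows at most polynomially.

Translating $\xi\otimes\eta$ by $d_1(y)$ multiplies $P$ by $\mu_1(y)^{-1}$ times a fixed power of $|y|$. Differentiating in $y$ shows that $P$ decreases rapidly in $\mu_1$. The implied bounds are integrable against $|t_n|^{\nu_n}d^\times t_n$, because $\Lambda_n^+$ converges absolutely for the differentiated vectors.

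Mellin inversion now gives
$$|t_1|^{\nu_1}|\alpha^+(t_1,t_n)|\le B(t_n),\qquad\int B(t_n)|t_n|^{\nu_n}d^\times t_n<\infty.$$
Using this at $\nu_1\pm\epsilon$ proves the claim for $\alpha^+$. For $\alpha^-$, interchange the roles of $1$ and $n$, and use the polynomial growth of $g_{Jn}^{-1}$.

*Step 3: one Schwartz function controls both integrals.* Define
$$\varphi(x)=D^+_{n1}e_{nJ}(x)\xi,\qquad\Phi(x,v)=D^+_{n1}e_{nJ}(x)e_{n0}(v)d_1(-1)\eta,$$
$$\mathcal F(v)=\int_{\mathbb C^J}\ell(\varphi(x),\Phi(x,v))\,dx.$$
By Lemma 2, $\mathcal F$ is a Schwartz function on $\mathbb C$. Put $\widehat{\mathcal F}(u)=\int\mathcal F(v)\psi(uv)\,dv$. We claim that
$$a^+(\xi,\eta)\doteq\widehat{\mathcal F}(1),\qquad a^-(\xi,\eta)\doteq\mathcal F(-1).\tag{9}$$
We use two identities of $2\times2$ matrices, where $s_{ij}$ denotes a transposition:
$$s_{01}e_{10}(1)=e_{10}(1)d_1(-1)e_{01}(1),\qquad s_{0n}e_{0n}(-1)=e_{0n}(-1)d_n(-1)e_{n0}(-1).$$

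For $a^+$, write $h=e_{nJ}(x)e_{n1}(z)e_{J1}(y)$. The first argument of $\ell$ is $\psi(-z)D^-_{n1}e_{J1}(y)\xi$, which is Schwartz in $y$. The second is Schwartz in $(x,z)$, with bounds polynomial in $y$. This proves absolute convergence.

By Lemma 2, integrating the second argument against $\psi(-z)\,dx\,dz$ gives a constant times
$$D^-_{n0}e_{10}(1)e_{J1}(y)\eta\doteq D^-_{n1}e_{01}(-1)e_{J1}(-y)d_1(-1)\eta\doteq\iint\Phi(x,v)\psi(x\cdot y+v)\,dx\,dv.$$
The first equality uses $D^-_{n0}\doteq D^-_{n1}s_{01}$ and the first matrix identity. Also $D^-_{n1}e_{J1}(y)\xi\doteq\int\varphi(x)\psi(-x\cdot y)\,dx$. Parseval's formula in $y$ gives the first half of (9).

For $a^-$, write $h=e_{J1}(y)e_{n1}(z)e_{nJ}(x)$. The first argument is $\psi(-z)\varphi(x)$, and convergence follows as before. By Lemma 2 and Fourier inversion, integrating the second argument against $\psi(-z)\,dy\,dz$ gives a constant times
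$$D^+_{01}e_{0n}(-1)e_{nJ}(x)\eta\doteq D^+_{n1}d_n(-1)e_{n0}(-1)e_{nJ}(x)\eta=\Phi(x,-1).$$
Here we used $D^+_{01}\doteq D^+_{n1}s_{0n}$, the second matrix identity, and (5). This proves (9).

*Step 4: Tate's functional equation.* By (5), translating both $\xi$ and $\eta$ by $d_1(u)d_n(u)$ replaces $\mathcal F(v)$ by $|u|^{-1/2}\mathcal F(v/u)$.

In (8), write $\tau=d_1(u)d_n(u)d_1(t)$. By Step 2, we may integrate over $u$ first. Let $\mathcal F$ now be attached to $(d_1(t)\xi,d_1(t)\eta)$. Apart from constants and a common function of $t$, the inner integrals for $\alpha^+$ and $\alpha^-$ are
$$\int\mu_1\mu_n(u)\,|u|^{1/2}\,\widehat{\mathcal F}(u)\,d^\times u
\qquad\text{and}\qquad
\int(\mu_1\mu_n)^{-1}(u)\,|u|^{1/2}\,\mathcal F(-u)\,d^\times u.$$
Both converge, since $|\nu_1+\nu_n|<\frac12$. By Tate's functional equation, the second is $\gamma(\frac12,\mu_1\mu_n,\psi)$ times the first. Therefore
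$$g(\mu)\doteq g_{1J}\,g_{Jn}\,g_J^{-1}\,\gamma(\tfrac12,\mu_1\mu_n,\psi).$$
This completes the induction. ∎

### 4.3. Return to the zeta integrals

Let $W$ be the Jacquet integral of $\mathsf f\in\mathrm{Ind}_{T\bar N}^G\mu$. On $\Omega$, unfolding gives
$$\int_{N\backslash G}WH^\pm=\int_G\mathsf fH^\pm=\int_K\mathsf f(k)\,\Lambda_n^\pm(k\xi,k\eta)\,dk.$$
By (1) and (2), the left side is holomorphic when all $|\nu_i|<\frac14$. So throughout that region
$$\int_{N\backslash G}WH^-=g(\mu)\int_{N\backslash G}WH^+.\tag{10}$$

For $|\operatorname{Re}\omega|<n/4$, define $f^\pm_\eta\in I^\pm(\omega)$ by the following convergent integrals over the centre of $G$:
$$f^+_\eta(g)=\int\omega(z)\,D^+_{n0}(zg\eta)\,d^\times z,\qquad f^-_\eta(g)=\int\omega(z)\,D^-_{0n}(zg\eta)\,d^\times z.$$
Since $D^-_{0n}w\doteq D^-_{01}$ after renaming indices, we have $Z^\pm(W,\xi,f_\eta^\pm)\doteq\int_{N\backslash G}WH^\pm$.

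The section $f_\eta^+$ is holomorphic for all $\operatorname{Re}\omega>-n/4$. By Lemma 2, $u\mapsto D^+_{n0}(uzg\eta)$ is Schwartz on $U^-$. Its seminorms grow at most polynomially as $z\to0$. They decrease rapidly as $z\to\infty$, as one sees by differentiating along $e_{n0}$. Hence, for large $\operatorname{Re}\omega$, Lemma 2 gives
$$Mf^+_\eta(g)\doteq\int\omega(z)\,D^-_{n0}(zg\eta)\,d^\times z.$$

The element $z$ acts on $\theta_{\{0,\dots,n\}}$ as $d_0(z^{-1})$. So the last integral and $f_\eta^-(g)$ are $\Lambda_1^+$ and $\Lambda_1^-$ for the character $\omega|\cdot|^{-(n-1)/4}$, applied to the $\theta_{\{n,0\}}$-factor of $p^-(g\eta)$. Both converge when $\frac{n-2}4<\operatorname{Re}\omega<\frac n4$. The case $n=1$ of Proposition 3 and analytic continuation give
$$f^-_\eta\doteq\omega(-4)\,M^*f^+_\eta.$$

The factor $\omega(-4)$ cancels against the one in (10). This proves (4) for the sections $f^+_\eta$, with $c$ independent of $\mu$.

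For unitary $\mu$, the representation $I^+(\omega)$ is irreducible [Vo]. The $f_\eta^+$ form an invariant subspace. It is nonzero, because the Kirillov model of $\theta_2$ contains $C_c^\infty(\mathbb C^\times)$. So it is dense, and by continuity (4) holds for all sections, away from the poles of $M^*$. Lemma 1 now proves Theorem A for $F=\mathbb C$ and $\chi=1$.

## 5. Theorem A for $p$-adic fields

In this section we use different families. Let $\sigma$ be a supercuspidal representation of a Levi subgroup, and let $X$ be the torus of unramified characters of that subgroup. Put $\pi_x=\mathrm{Ind}(\sigma\otimes x)$. The Jacquet integrals $W_x(g)$ of flat sections are regular functions on $X$.

Every irreducible generic $\pi$ embeds in some $\pi_x$, and its Whittaker functions are then among the $W_x$. The Artin gamma factor depends only on the supercuspidal support. So $\gamma(\frac12,\pi_x)$ is a rational function on $X$.

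**Lemma 4.** *For flat data, $Z^+(W_x,\xi,f_x)$ and $Z^-(W_x,\xi,M^*f_x)$ are rational functions on $X$. No curve $\{x|\det|^s\}$ lies in their polar set, and on such a curve they give the continuation in $s$.*

*Proof.* Put $z_i=\mathrm{diag}(\varpi^21_i,1_{n-i})$, with $\varpi$ a uniformizer. Its lifts are central in the cover of the corresponding Levi subgroup. By the Iwasawa decomposition, $Z^+$ is a finite sum of series over $z_1^{m_1}\cdots z_{n-1}^{m_{n-1}}$, with the $m_i$ bounded below.

The Jacquet modules of the $\Theta_m$ are admissible, and those of the family $\pi_x$ are admissible over $\mathbb C[X]$. Hence each factor of the summand satisfies, for large $m_i$, a monic linear recurrence in $m_i$ with coefficients in $\mathbb C[X]$. The recurrence and its range do not depend on the other $m_j$. The same is then true of the product.

The series is therefore rational in $x$. It converges near $x|\det|^s$ for $\operatorname{Re}s\gg0$, which gives the remaining assertions. The argument for $Z^-$ is the same, using the rationality of $M^*$. ∎

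The next lemma is a variant of the usual globalization by Poincaré series (cf. [Sh]).

**Lemma 5.** *Let $k$ be a number field and $S_f$ a finite set of finite places. Choose a family $(\sigma_v,X_v)$ for each $v\in S_f$, with at least one $\sigma_v$ supercuspidal on $\mathrm{GL}_n(k_v)$ itself. Let $\mathcal A\subset\prod X_v$ consist of those $x$ for which there is a unitary cuspidal $\Pi$, unramified at the finite places outside $S_f$, with $\Pi_v$ a subquotient of $\pi_{x_v}$ for all $v\in S_f$. Then $\mathcal A$ is Zariski dense.*

*Proof.* Suppose a nonzero regular function vanishes on $\mathcal A$. Its norm to the Bernstein variety is a nonzero element $\mathsf z$ of the Bernstein centre of $\mathrm{GL}_n(k_{S_f})$, supported on the chosen component. This element kills every unitary cuspidal $\Pi$ that is unramified at the finite places outside $S_f$.

Choose a nonzero $h_{S_f}\in\mathsf z\cdot C_c^\infty(\mathrm{GL}_n(k_{S_f}))$. Extend it to an adelic test function $h$. At the other finite places use the characteristic functions of $\mathrm{GL}_n(\mathcal O_v)$, and at infinity use a bump function at $1$.

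If the support of the bump function is small, then $\sum_{\gamma\in\mathrm{GL}_n(k)}h(\gamma g)$ is nonzero, by discreteness. It has compact support on the automorphic quotient. It is cuspidal because of the supercuspidal place. So it has a nonzero projection to some unitary cuspidal $\Pi$. This $\Pi$ is unramified at the finite places outside $S_f$ and is not killed by $\mathsf z$, a contradiction. ∎

*Proof of Theorem A for $p$-adic $F$.* We make two reductions.

First, replacing $\chi$ by $\chi\mu^2$ has the same effect on both sides as twisting $\pi$ by $\mu\circ\det$, up to constants. So we may assume that $\chi$ has finite order.

Second, we may replace $\psi(x)$ by $\psi(ax)$ with $a$ a square. To check this, translate on the left by $\mathrm{diag}(a^{n-1},\dots,a,1)$. Up to constants, $Z^+$ is unchanged, $Z^-$ is multiplied by $\omega_s(a)^{n-1}$, and $M^*$ by $\omega_s(a)^2$. The Artin factor is multiplied by $\omega_s(a)^{n+1}$, so the two sides change in the same way.

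We can now choose a totally imaginary field $k$ with $k_{v_0}=F$, and global data $\psi,\chi,\Theta_n,\Theta_{n-1}$ with the given components at $v_0$. We take $\chi$ of finite order, so it is trivial at the complex places.

Fix $S$ as in (K4), containing $v_0$ and another finite place $v_1$. Let $S_f$ be its set of finite places. Fix families at the places of $S_f\setminus\{v_0\}$, supercuspidal at $v_1$. Take any family at $v_0$.

Let $x\in\mathcal A$ be such that all $\pi_{x_v}$ are irreducible. Such $x$ are still Zariski dense. Apply (3), and cancel the complex places using §4 and (K2). We obtain
$$\prod_{v\in S_f}Z_v^-=C'\prod_{v\in S_f}\gamma_vZ_v^+$$
along the curve $x|\det|^s$, where $C'\ne0$ is independent of $x$ and of the families. By Lemmas 4 and 5, this is an identity of rational functions on $\prod X_v$.

At the places $v\ne v_0$, fix data and a general point $x_v$ with $\gamma_vZ_v^+\ne0$. The product of the corresponding $Z_v^-$ is nonzero, since the right side is nonzero for some data at $v_0$. Dividing gives
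$$Z^-_{v_0}=c\,\gamma_{v_0}Z^+_{v_0},\qquad c=C'\prod_{v\in S_f\setminus\{v_0\}}\gamma_vZ_v^+/Z_v^-.$$
This constant is nonzero and does not depend on the family at $v_0$. Restricting to the curves $x|\det|^s$ proves Theorem A for all generic $\pi$. ∎

## 6. Theorem A for archimedean fields

Let $F=\mathbb R$ or $\mathbb C$, with arbitrary unitary $\chi$. Take $k=\mathbb Q$ or $\mathbb Q(i)$. Then $F^\times$ is a closed subgroup of the idele class group, so $\chi$ extends to a unitary Hecke character. Globalize the other data as in §5. Fix $S$ as in (K4), and a finite place $v_1\in S$.

We use [BP, Theorem 3.7.1], which is deduced there from work of Finis–Lapid–Müller. It states that every nonempty open subset of the tempered dual of $\mathrm{GL}_n(F)$ contains $\Pi_\infty$ for some cuspidal $\Pi$ unramified at all finite places other than $v_1$.

For such $\Pi$, cancel the finite places in (3) using §5 and (K2). This gives the functional equation for $\Pi_\infty$, with a nonzero constant independent of $\Pi$. Both archimedean integrals converge for $0<\operatorname{Re}s<1$, and the identity extends from $K$-finite to smooth data by continuity.

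Thus, in every family of (K1), equation (4) holds on a dense subset of $i\mathbb R^r$, always with the same constant. Lemma 1 completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Let $F$ be $p$-adic. Let $\mathcal I^\pm(\pi)$ be the $R$-module spanned by the integrals $Z^\pm$ with holomorphic sections. Theorem A and Lemma 1 with $e=1$ give $\mathcal I^+\subset L^+R$. The outer involution gives $\mathcal I^-\subset L^-R$. By Theorem A, the ideal spanned by good sections is
$$\mathcal I^++\gamma^{-1}\mathcal I^-=L^+\cdot\big(\mathcal I^+/L^++\mathcal I^-/L^-\big).$$

Fix $s_0$. Let $l^\pm(\pi)$ be the order of the pole of $L^\pm$ at $s_0$, and let $o^\pm(\pi)\le l^\pm(\pi)$ be the largest order of a pole at $s_0$ in $\mathcal I^\pm(\pi)$. It suffices to show that $o^\pm(\pi)=l^\pm(\pi)$ for at least one sign.

We argue for all choices of the $\Theta_m$ at once. When we compare groups of different sizes, the smaller $\Theta_m$ are those given by (K3).

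**Lemma 6.** *Always $o^\pm(\pi)\ge0$. Suppose $\pi=\sigma\times\tau$ is irreducible and generic, with $\tau$ on $G_m$ and $0<m<n$. Then:*

1. *$o^\pm(\tau)\le o^\pm(\pi)$ if $m\ge2$.*
2. *$o^\pm(|\cdot|^z\times\tau)\le o^\pm(\pi)$ for all but countably many $z\in\mathbb C$.*

*Proof.* By the involution, it is enough to treat the sign $+$. Let $\mathcal H_r$ be the span of the functions $\lambda_{r+1}^+(h\xi)\lambda_r^+(h\zeta)$ on $G_r$. By (K3), $\mathcal H_r|_{G_{r-1}}=|\det|^{1/2}\mathcal H_{r-1}$. For $H\in\mathcal H_{n-1}$ and $0\le r<n$, put
$$J_r(W,H)=\int_{N_r\backslash G_r}W_s(h)H(h)|\det h|^{r-n+1/2}\,dh.$$

The $J_{n-1}$ span $\mathcal I^+(\pi)$. One inclusion follows from the Iwasawa decomposition, and the other by taking sections of small support.

For $r\le n-2$, averaging $W$ over column $r+2$ multiplies $W|_{G_{r+1}}$ by any prescribed Schwartz function of the last row. Concentrating that function near $(0,\dots,0,1)$ turns $J_{r+1}$ into a nonzero multiple of $J_r$. So every $J_r$ lies in $\mathcal I^+(\pi)$. The case $r=0$ gives $1\in\mathcal I^+(\pi)$.

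Write $\mathbf e_m=(0,\dots,0,1)$. Let $\mathcal K(\tau)$ be the $R$-span of
$$\int_{N_m\backslash G_m}W'_s(h)H(h)\Phi(\mathbf e_mh)\,dh\qquad(W'\in\mathcal W(\tau,\psi),\ H\in\mathcal H_m,\ \Phi\in C_c^\infty(F^m)).$$
Concentrating $\Phi$ near $\mathbf e_m$ gives $\mathcal I^+(\tau)\subset\mathcal K(\tau)$.

By [JPSS, Proposition 9.1], each function $W'(h)\Phi(\mathbf e_mh)|\det h|^{(n-m)/2}$ is the restriction to $G_m$ of some $W\in\mathcal W(\pi,\psi)$. Inserting it in $J_m$ gives $\mathcal K(\tau)\subset\mathcal I^+(\pi)$. This proves part 1.

For part 2, let $V=|\cdot|^z\times\tau$, which we may assume irreducible. Let $P\subset G_{m+1}$ be the mirabolic subgroup, and let $V_0\subset V$ consist of the sections supported on the open $P$-orbit. The Jacquet integral shows that their Whittaker functions restrict on $G_m$ to sums of functions $W'(h)\Phi(\mathbf e_mh)|\det h|^{1/2}$. So their integrals lie in $\mathcal K(\tau)$.

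Suppose $o^+(V)>o^+(\pi)$. Then the leading Laurent coefficient at $s_0$ of the integrals for $V$ vanishes on $V_0$. It gives a nonzero pairing between $V/V_0$ and $E=\Theta_{m+1}\otimes\Theta_m$. This pairing is equivariant for $P$, with a character independent of $z$.

By [BZ, 3.5 and 3.7], it induces a nonzero pairing between two derivatives of the same order $j$. Up to fixed twists:

- the nonzero derivatives of $V/V_0$ are among $|\cdot|^z\times\tau^{(j)}$, $1\le j\le m$, by [BZ, §4];
- the $j$-th derivative of $E$ is $\Theta_{r+1}^{(1)}\otimes\Theta_r$, with $r=m+1-j\ge1$, by (K3).

The scalar $\varpi^2\in G_r$ has finitely many generalized eigenvalues on the second representation. On the first, its eigenvalues are $q^{-2z}$ times the elements of a fixed finite set. So $q^{-2z}$ lies in a finite set. This proves part 2. ∎

Write $\pi=\Delta_1\times\dots\times\Delta_t$, with $\Delta_i$ essentially square-integrable of exponents $u_1\ge\dots\ge u_t$. All subproducts are irreducible, and the order of their factors is immaterial. Put $l^\pm=0$ for the empty product. We need the following observation.

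$(*)$ *For at least one sign, one factor can be removed from $\pi$ without changing $l^\pm$.*

Removing $\Delta_1$ divides $L^+$ by
$$L(s,\Delta_1,\mathrm{Sym}^2\otimes\chi)\prod_{j>1}L(s,\Delta_1\times\Delta_j\otimes\chi),$$
whose poles satisfy $\operatorname{Re}s\le-u_1-u_t$. Removing $\Delta_t$ divides $L^-$ by the analogous product, whose poles satisfy $\operatorname{Re}s\ge1-u_1-u_t$. The point $s_0$ cannot satisfy both inequalities. This proves $(*)$, which applies equally to every nonempty subproduct $\pi'$ of $\pi$.

Choose $\mu=|\cdot|^z$, with $z$ outside a countable set, so that the following hold for all these $\pi'$:

- $\mu\times\pi'$ is irreducible, and $l^\pm(\mu\times\pi')=l^\pm(\pi')$;
- Lemma 6(2) applies;
- the operator $M^*$ for $\mu\times\pi'$ and its inverse are holomorphic at $s_0$.

The last condition and Theorem A give
$$l^+(\pi')-o^+(\mu\times\pi')=l^-(\pi')-o^-(\mu\times\pi').\tag{11}$$

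We claim that both sides of (11) vanish, by induction on the number of factors of $\pi'$. By $(*)$, write $\pi'=\Delta\times\tau$ with $l^\pm(\tau)=l^\pm(\pi')$ for one sign. If $\tau$ is empty, both terms for that sign are zero. Otherwise, Lemma 6(1) and induction give
$$o^\pm(\mu\times\pi')\ge o^\pm(\mu\times\tau)=l^\pm(\tau)=l^\pm(\pi').$$
So one side of (11) vanishes, and hence both do.

Finally, apply $(*)$ to $\pi=\Delta\times\tau$ itself. If $\tau$ is empty, then $o^\pm(\pi)=l^\pm(\pi)=0$ for the sign in question. Otherwise, Lemma 6(2) gives
$$o^\pm(\pi)\ge o^\pm(\mu\times\tau)=l^\pm(\tau)=l^\pm(\pi).$$
This proves Theorem B. ∎

## References

- **[AGS]** A. Aizenbud, D. Gourevitch, S. Sahi, *Derivatives for smooth representations of GL(n,ℝ) and GL(n,ℂ)*, Israel J. Math. 206 (2015).
- **[BG]** D. Bump, D. Ginzburg, *Symmetric square L-functions on GL(r)*, Ann. of Math. 136 (1992).
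- **[BP]** R. Beuzart-Plessis, *Archimedean theory and ε-factors for the Asai Rankin–Selberg integrals*, in *Relative Trace Formulas*, Springer, 2021; arXiv:1812.00053.
- **[BZ]** I. Bernstein, A. Zelevinsky, *Induced representations of reductive p-adic groups I*, Ann. Sci. ENS 10 (1977).
- **[CPS]** J. Cogdell, I. Piatetski-Shapiro, *Derivatives and L-functions for GL(n)*, Progr. Math. 323 (2017).
- **[CST]** J. Cogdell, F. Shahidi, T.-L. Tsai, *Local Langlands correspondence for GL(n) and the exterior and symmetric square ε-factors*, Duke Math. J. 166 (2017).
- **[JL]** H. Jacquet, R. Langlands, *Automorphic Forms on GL(2)*, Lecture Notes in Math. 114 (1970).
- **[JLST]** D. Jiang, D. Liu, B. Sun, F. Tian, *Local Jacquet–Shalika integrals and modifying factors*, arXiv:2609.05220.
- **[Jo]** Y. Jo, *Rankin–Selberg integrals for local symmetric square factors on GL(2)*, arXiv:2008.07379.
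- **[JPSS]** H. Jacquet, I. Piatetski-Shapiro, J. Shalika, *Rankin–Selberg convolutions*, Amer. J. Math. 105 (1983).
- **[Ka]** A. Kable, *The tensor product of exceptional representations on the general linear group*, Ann. Sci. ENS 34 (2001).
- **[KP]** D. Kazhdan, S. Patterson, *Metaplectic forms*, Publ. Math. IHÉS 59 (1984).
- **[KY]** E. Kaplan, S. Yamana, *Twisted symmetric square L-functions for GL(n) and invariant trilinear forms*, Math. Z. 285 (2017).
- **[LBF]** *On local Bump–Friedberg integrals*, arXiv:2612.07014.
- **[LLSS]** J.-S. Li, D. Liu, F. Su, B. Sun, *Rankin–Selberg convolutions for GL(n)×GL(n) and GL(n)×GL(n−1) for principal series representations*, Sci. China Math. 66 (2023).
- **[LSS]** D. Liu, F. Su, B. Sun, *Rankin–Selberg integrals for principal series representations of GL(n)*, arXiv preprint, 2021.
- **[MOY]** N. Matringe, O. Offen, C. Yang, *Intertwining periods, L-functions and local-global principles for distinction of automorphic representations*, arXiv:2509.00441.
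- **[Ra]** R. Raghunathan, *On the exterior square ε-factors of GL(n)*, arXiv:2607.04908.
- **[Sh]** F. Shahidi, *A proof of Langlands' conjecture on Plancherel measures; complementary series for p-adic groups*, Ann. of Math. 132 (1990).
- **[She]** D. She, *Local Langlands correspondence for the twisted exterior and symmetric square ε-factors of GL(n)*, arXiv:1910.02525.
- **[Ta]** S. Takeda, *The twisted symmetric square L-function of GL(r)*, Duke Math. J. 163 (2014).
- **[Vo]** D. Vogan, *The unitary dual of GL(n) over an archimedean field*, Invent. Math. 83 (1986).
- **[Ya]** S. Yamana, *Local symmetric square L-factors of representations of general linear groups*, Pacific J. Math. 286 (2017).
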